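# Expressiveness of SHACL Features under Unstratified Recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** SHACL schemas constrain RDF graphs using, among other things, equality tests, disjointness tests and closure constraints. Bogaerts, Jakubowski and Van den Bussche proved that none of these features can be dropped from nonrecursive or stratified schemas. They asked what happens when recursion through negation is unrestricted.

We show that all three features remain primitive under the supported, stable and well-founded semantics and their usual three-valued variants, for brave as well as cautious validation. Together with the "full" versions of the two tests, the features generate exactly fourteen languages, ordered in the same way under all these semantics. This classification also corrects a published claim: full equality can express disjointness. Finally, the result does not extend to every fixpoint semantics, since under the ultimate stable semantics all tests are redundant.

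## 1. Introduction

Data on the Web is commonly published in RDF, as a directed graph with labeled edges. An application that reads such a graph needs guarantees about its structure, and SHACL [KK17] is the W3C language for stating them. A SHACL schema requires selected nodes to satisfy formulas called shapes. Here are three examples.

1. "The people this node calls friends are exactly those who call it a friend."
2. "Nobody both wrote and reviewed this node."
3. "This node has no property besides a title."

In the formalization going back to Corman, Reutter and Savković [CRS18], these are written $\mathit{eq}(\mathsf{friend}^-,\mathsf{friend})$, $\mathit{disj}(\mathsf{wrote}^-,\mathsf{reviewed}^-)$ and $\mathit{closed}(\{\mathsf{title}\})$. They illustrate equality tests, disjointness tests and closure constraints. The second is a *full* test, meaning that its second argument need not be a property name.

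Bogaerts, Jakubowski and Van den Bussche [BJV24] proved that each of the three features is *primitive*: it defines a class of graphs that the other features cannot define. Their theorem allows stratified recursion. They left open the case of unstratified recursion, for which supported [CRS18], stable [ACO+20] and well-founded [CŠ22, OŠ24] semantics have been proposed, with a common framework in [BJ21]. More recent work compares recursive SHACL with ShEx [ABH+26] and studies its static analysis [OOŠ26]. To our knowledge, the question has remained open.

There is reason to doubt that primitivity survives. Under the rules $o\gets\neg o'$ and $o'\gets\neg o$, every set of nodes is the value of $o$ in some stable model. The inclusion $o\subseteq\forall p.\exists p.o$, familiar as the modal axiom B, holds in all these models exactly when $p$ is symmetric. Yet symmetry is the very query used in [BJV24] to prove equality primitive. Disjointness was even suggested to be redundant in [CRS18], although the encoding proposed there is incorrect [BJV24].

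Our contributions are as follows.

- We determine all inclusions between the languages obtained from the three features and the two full tests, under all the semantics just mentioned. Each separation is witnessed by one nonrecursive inclusion, which defeats even boolean combinations of bravely and cautiously validated schemas.
- We observe that full equality expresses full disjointness, contrary to a claim in [BJV24]. We prove the separation that does hold for full disjointness.
- We settle the status of the test queries of [BJV24]. They remain undefinable under brave validation, but become definable without any feature under cautious validation.
- We show that all four tests become redundant when Kleene's three-valued evaluation is replaced by the ultimate approximation of [DMT04].

The lower bounds follow the strategy of Ajtai and Fagin [AF90]: first fix a model, then change an edge that the model does not notice. Here we must also preserve the derivation stages of stable models and all the remaining tests, and we must be able to move both into and out of the class being defined.

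Section 2 gives the definitions and Section 3 proves the classification. Section 4 deals with targets, Section 5 shows when tests can be simulated, and Section 6 concludes.

## 2. Shape schemas

### 2.1 Shapes

We follow [BJV24]. Let $N$ and $P$ be disjoint infinite sets of node names and property names. A *graph* is a finite subset of $N\times P\times N$, regarded as a structure with domain $N$. *Path expressions* and *shapes* are given by

$$
\begin{aligned}
E&::=\mathit{id}\mid p\mid p^-\mid E\cup E\mid E/E\mid E^*\\
\phi&::=\top\mid\{c\}\mid s\mid\neg\phi\mid\phi\land\phi\mid\phi\lor\phi\mid{\geq_n}E.\phi\mid\mathit{eq}(E,E)\mid\mathit{disj}(E,E)\mid\mathit{closed}(R).
\end{aligned}
$$

Here $p\in P$, $c\in N$ is a constant, $s$ is a shape name, $n\ge1$, and $R\subseteq P$ is finite. We write $\exists E.\phi$ for ${\geq_1}E.\phi$ and $\forall E.\phi$ for $\neg\exists E.\neg\phi$.

A path expression is a regular expression over the letters $p$ and $p^-$, with $\mathit{id}$ as the empty word. By $E^G(v)$ we denote the set of endpoints of walks in $G$ that start at $v$ and spell a word of $E$. The letter $p^-$ traverses a $p$-edge backwards. Reversing all words and inverting all letters gives an expression $E^-$ for the converse relation.

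The *tests* $\mathit{eq}(E_1,E_2)$ and $\mathit{disj}(E_1,E_2)$ hold at $v$ if $E_1^G(v)$ and $E_2^G(v)$ are equal, respectively disjoint. The shape $\mathit{closed}(R)$ holds at $v$ if all edges leaving $v$ have their label in $R$.

### 2.2 Programs and their models

A *schema* $(\mathcal P,\mathcal T)$ consists of a finite set $\mathcal P$ of rules $s\gets\phi$, called the *program*, and a finite set $\mathcal T$ of inclusions $\phi_1\subseteq\phi_2$. No stratification is required.

An *assignment* maps each shape name of the schema to a subset of $N$. Assignments are ordered pointwise. Given two assignments $J,K$, we evaluate positive occurrences of shape names in $J$ and negative ones in $K$:

$$
[\![s]\!]^G_{J,K}=J(s),\qquad [\![\neg\phi]\!]^G_{J,K}=N-[\![\phi]\!]^G_{K,J},
$$

$$
[\![{\geq_n}E.\phi]\!]^G_{J,K}=\{v:\ \sharp(E^G(v)\cap[\![\phi]\!]^G_{J,K})\ge n\}.
$$

Conjunction and disjunction are intersection and union. The remaining shapes have their usual meaning, independent of $J$ and $K$. Put

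$$T_G(J,K)(s)=\bigcup_{(s\gets\phi)\in\mathcal P}[\![\phi]\!]^G_{J,K}.$$

This operator is monotone in $J$ and antitone in $K$. Its value at $v$ depends on the assignments only at $v$ and at the finitely many nodes of $G$. Hence the least fixpoint $\Gamma_G(K)$ of $T_G(\cdot,K)$ is the union of the *stages* $J_0=\emptyset$ and $J_{t+1}=T_G(J_t,K)$.

A *model* is a pair of assignments $L\le U$, recording what is certainly true and what is possibly true. We consider the following *kinds* of models [BJ21, ABH+26].

- **Partial supported models:** $L=T_G(L,U)$ and $U=T_G(U,L)$.
- **Partial stable models:** $L=\Gamma_G(U)$ and $U=\Gamma_G(L)$.
- **Supported models** and **stable models:** the same, with $L=U$.
- **The Kripke–Kleene model:** the limit of iterating $(L,U)\mapsto(T_G(L,U),T_G(U,L))$ from the empty $L$ and the full $U$.
- **The well-founded model:** $L$ is the least fixpoint of $\Gamma_G\circ\Gamma_G$, and $U=\Gamma_G(L)$.
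- **The minimal model** and **the maximal model**, for stratified programs only: take least, respectively greatest, fixpoints stratum by stratum.

We call the last four kinds *deterministic*.

### 2.3 Conformance

Let $\chi=\neg\phi_1\lor\phi_2$. In a model $(L,U)$, the inclusion $\phi_1\subseteq\phi_2$ is *true* at $v$ if $v\in[\![\chi]\!]^G_{L,U}$, *false* if $v\notin[\![\chi]\!]^G_{U,L}$, and *undefined* otherwise. We may read "satisfied" as "true" or as "not false". There are three *modes* in which a graph can be required to conform.

- **Brave:** some model satisfies every inclusion at every node.
- **Cautious:** every model does so. Optionally, a model is also required to exist.
- **Pointwise:** for every inclusion and every node, some model satisfies that inclusion at that node.

A *standard semantics* is a choice of a kind, a reading and a mode. The modes coincide for deterministic kinds. For the empty program, all standard semantics give the usual nonrecursive notion of conformance. A schema *defines* the class of graphs that conform to it.

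## 3. Expressiveness of SHACL features

There are five *features*. The features $\mathit{eq}$ and $\mathit{disj}$ permit tests whose second argument is a property name. The features $\textit{full-eq}$ and $\textit{full-disj}$ permit arbitrary tests of the respective type, and $\mathit{closed}$ permits closure constraints. For a feature set $F$, let $\mathcal L(F)$ be the set of schemas using only features from $F$.

Each full test subsumes its restricted version. There is one further dependency.

**Proposition 3.1.** *The shapes $\mathit{disj}(E_1,E_2)$ and $\neg\mathit{eq}(E_1/E_2^-\cup\mathit{id},\ E_1/E_2^-)$ hold at the same nodes of every graph.*

*Proof.* Both say that $v\notin(E_1/E_2^-)^G(v)$. ∎

**Remark 3.2.** This contradicts the second half of [BJV24, Theorem 5.2], and the claim in Section 5.3 of that paper that disjointness is primitive in the presence of full equality. The slip is in the table of strings in their Section 5.2. It evaluates $p^-/q$ on the graph $G$ to $(A\cup B)\times(A\cup B)$. However, the pairs $(a_i,a_i)$ are missing, precisely because $p^-(a_i)$ and $q^-(a_i)$ were designed to be disjoint. Their main result, Theorem 3.1, is unaffected.

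Accordingly, let $\overline F$ be obtained from $F$ by adding all four test features if $\textit{full-eq}\in F$, and adding $\mathit{disj}$ if $\textit{full-disj}\in F$.

We associate a class of graphs $R_X$ with each feature $X$. Fix a constant $c$ and distinct property names $p,q$, and put

$$
\theta_{\mathit{eq}}=\mathit{eq}(p^-,p),\quad
\theta_{\mathit{disj}}=\mathit{disj}(p^-,p),\quad
\theta_{\textit{full-eq}}=\mathit{eq}(p^-,q^-),\quad
\theta_{\textit{full-disj}}=\mathit{disj}(p^-,q^-).
$$

For these four features, $R_X$ is defined by the single inclusion

$$\{c\}\subseteq\exists p^-.\forall p.(\{c\}\lor\theta_X).$$

In words, some node points to $c$, and all its other successors pass the test. As in [BJV24], $R_{\mathit{closed}}$ is defined by $\exists p.\top\subseteq\mathit{closed}(\{p\})$.

**Theorem 3.3.** *Let $X$ be a feature and $F$ a feature set with $X\notin\overline F$. Then $R_X$ is not definable in $\mathcal L(F)$ under any standard semantics. Nor is it a finite boolean combination of classes that are definable in $\mathcal L(F)$ under standard semantics with brave or cautious mode.*

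**Corollary 3.4.** *Under every standard semantics,*

$$\text{every class definable in }\mathcal L(F_1)\text{ is definable in }\mathcal L(F_2)\quad\Longleftrightarrow\quad F_1\subseteq\overline{F_2}.$$

*The implication from left to right holds even if the two languages are given different standard semantics. The five features yield exactly fourteen languages.*

*Proof.* From left to right, apply the theorem to each $X\in F_1$. From right to left, rewrite tests using Proposition 3.1. Tests contain no shape names, so this preserves all models.

Seven sets of test features satisfy $F=\overline F$. One contains all four. The other six contain $\mathit{eq}$ or not, together with $\emptyset$, $\{\mathit{disj}\}$ or $\{\mathit{disj},\textit{full-disj}\}$. Each of the seven can be taken with or without $\mathit{closed}$. ∎

The case $X=\mathit{closed}$ of the theorem is treated in Section 3.5. The other cases rest on the following statement about two graphs.

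**Proposition 3.5.** *Let $X\ne\mathit{closed}$ and $X\notin\overline F$, and let finitely many schemas in $\mathcal L(F)$ be given. There are graphs $G\notin R_X$ and $G'\in R_X$ such that the following hold for each of these schemas and each kind of model.*

1. *For every model on either graph, there are a model on the other graph and a permutation $\pi$ of $N$ such that every inclusion has the same value at any node $v$ in the first model as at $\pi(v)$ in the second.*
2. *For every node $v$ there is a node $v'$ such that any value an inclusion takes at $v'$ in a model on $G'$ is also taken by it at $v$ in a model on $G$.*

This proposition implies the theorem. By (1), a class defined in brave or cautious mode by one of the schemas contains both graphs or neither, and the same then holds for boolean combinations. By (2), if $G'$ conforms pointwise, so does $G$.

In Sections 3.1–3.4 we fix $X$, $F$ and the schemas as in the proposition. Let $\Phi$ be the set of all subshapes occurring in the schemas, and let $m\ge1$ bound the numbers in their counting quantifiers. Put $k=8m\,\sharp\Phi+3$.

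### 3.1 The graphs

Let $I=\{1,\dots,k\}^2$, viewed as a square with $k$ rows. For each $D\subseteq I$ we define a bipartite graph $G_D$.

- Its *lower* nodes are $x_i$ for $i\in I$, and $a$, $b$, $c$.
- Its *upper* nodes are $y_i$ for $i\in I$, a node $z_\rho$ for each row $\rho$, and $w$.

Except for $c$, these nodes are chosen different from all constants of the schemas.

We describe the edges as red and blue *links* between the two sides. Say that $X$ has *equality type* if it is $\mathit{eq}$ or $\textit{full-eq}$, and *disjointness type* otherwise. The links of $x_i$ are as follows, where $\rho$ is the row of $i$.

| Type of $X$ | to $y_j$, for $j\neq i$ | to $y_i$ | to $z_\rho$ |
|---|---|---|---|
| equality | both colors | red; also blue iff $i\notin D$ | both colors |
| disjointness | blue | red; also blue iff $i\in D$ | red |

The remaining links do not depend on the type or on $D$.

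- The node $c$ is linked in both colors to every $y_j$ and every $z_\rho$, and in red to $w$.
- The node $a$ is linked in red to every $y_j$, and in both colors to $w$.
- The node $b$ is linked in blue to every $y_j$, and in both colors to $w$.

If $X=\mathit{eq}$, we omit $a$, $b$ and $w$.

A red link between an upper node $u$ and a lower node $v$ is the triple $(u,p,v)$. A blue link is the triple $(v,p,u)$ if $X\in\{\mathit{eq},\mathit{disj}\}$, and the triple $(u,q,v)$ otherwise. On each side, the two colors therefore correspond to two distinct letters, and no other letter can be traversed from that side. In particular, the word spelled by a walk is determined by its starting side and its sequence of colors.

At a lower node, $\theta_X$ compares the red neighbors with the blue neighbors. It fails at $x_i$ exactly when $i\in D$. If $X\neq\mathit{eq}$, it also fails at $a$, $b$ and $c$.

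**Lemma 3.6.** *For nonempty $D$, we have $G_D\in R_X$ if and only if some row is disjoint from $D$.*

*Proof.* The $p$-predecessors of $c$ are all the upper nodes, and the $p$-successors of an upper node are its red neighbors. Each $y_j$, and $w$ if present, has a red neighbor other than $c$ that fails $\theta_X$. This neighbor is $a$, or, if $X=\mathit{eq}$, any $x_i$ with $i\in D$. The red neighbors of $z_\rho$ are $c$ and the $x_i$ with $i$ in row $\rho$. ∎

A permutation $\pi$ of $I$ that maps rows to rows induces a permutation of $N$, moving only nodes $x_i$, $y_i$ and $z_\rho$. This is an isomorphism from $G_D$ to $G_{\pi(D)}$ that fixes all constants. It therefore carries models to models of the same kind.

### 3.2 Path expressions

Fix $D$ and $i$, and write $x=x_i$ and $y=y_i$. The graphs $G_D$ and $G_{D\triangle\{i\}}$ differ only in the blue link $e$ between $x$ and $y$. Let $H^+$ be the one containing $e$, and $H^-$ the other.

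**Lemma 3.7.** *Let $v'\in E^{H^+}(v)-E^{H^-}(v)$. Then $(v,v')$ is $(x,y)$ or $(y,x)$, or else $X$ has disjointness type and $(v,v')=(x,x)$. Moreover:*

- *if $v'=x$, then $E^{H^-}(v)$ contains every $x_j$ with $j\ne i$;*
- *if $v'=y$, then $E^{H^-}(v)$ contains every $y_j$ with $j\neq i$.*

*Proof.* Take a walk from $v$ to $v'$ in $H^+$ that spells a word of $E$. Every walk with the same endpoints and colors must use $e$. Replace each interior occurrence of a node $x_j$, for any $j$, by $c$. This is possible because $c$ is linked in both colors to all neighbors of $x_j$. We distinguish three cases according to the length of the walk.

*Length 1.* The walk is $e$. The claims follow because, for $j\ne i$, there are blue links from $x$ to $y_j$ and from $y$ to $x_j$.

*Length at least 3.* The link $e$ can now occur only as the first or last step, with $x$ as an endpoint of the walk. The other node next to that occurrence of $y$ is interior, so it is $a$, $b$ or $c$. These nodes are linked to all $y_j$ alike. Replacing each such occurrence of $y$ by some $y_j$ with $j\ne i$ gives a walk that avoids $e$, a contradiction.

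*Length 2.* The middle node is $y$. Up to reversal, the walk goes from $x$ to $y$ along $e$ and then to a lower node $u$. We can avoid $e$ by changing the middle node in the following situations.

- If $u\in\{a,b,c\}$, use any $y_j$ with $j\neq i$.
- If $u=x_j$ with $j\ne i$, use $y_j$ when the second link is red. When it is blue, use $y_l$ with $l\notin\{i,j\}$.
- If $u=x$, and the second link is blue or $X$ has equality type, use any $y_j$ with $j\neq i$.

So $X$ has disjointness type, $v=v'=x$, and the walk has one link of each color. For $j\neq i$, the graph $H^-$ has a blue–red walk from $x$ to $x_j$ through $y_j$, and a red–blue walk through $y$. Hence $x_j\in E^{H^-}(x)$. ∎

In particular, $E^{H^+}(v)$ is empty if and only if $E^{H^-}(v)$ is empty.

### 3.3 Equality and disjointness

**Lemma 3.8.** *Every test or closure constraint permitted by $F$ holds at the same nodes in $H^+$ and $H^-$.*

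*Proof.* The subject of the triple $e$ has other outgoing edges with the same label, so closure constraints are unaffected.

A disjointness test holds at $v$ if and only if $v\notin(E_1/E_2^-)(v)$. By Lemma 3.7, this can change only if $X$ has disjointness type and $v=x$. Since $F$ permits a disjointness test and $X\notin\overline F$, we must then have $X=\textit{full-disj}$, and the test has the form $\mathit{disj}(E,r)$ with $r$ a property name. For this $X$, the node $x$ has no outgoing edges. So the test holds at $x$ in both graphs.

If $F$ permits an equality test, then $X\ne\mathit{eq}$, so the nodes $a,b,w$ are present. Moreover, the test has the form $\mathit{eq}(E,r)$ with $r$ a property name. By Lemma 3.7 we need only consider $v\in\{x,y\}$.

If $v$ has no outgoing $r$-edge, the test says that $E(v)$ is empty, and this is unaffected. Otherwise, $r(v)$ is the set of neighbors of $v$ in one color $\gamma$. Either $v=y$, or else $v=x$, $X=\mathit{disj}$ and $\gamma$ is blue.

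We claim that every color sequence other than the one-letter sequence $\gamma$ is followed by some walk in $H^-$ from $v$ that ends outside $r^{H^+}(v)$.

- Let $v=y$. For a sequence of even length, alternate between $y$ and $c$, ending at $y$. For the one-letter sequence of the other color, go to whichever of $a,b$ is not $\gamma$-linked to $y$. For odd length at least 3, go to $a$ or $b$ as the first color requires, and then to $w$. Continue along the links between $w$ and $\{a,b\}$, ending at the node that is not $\gamma$-linked to $y$.
- Let $v=x$, and let $\rho$ be the row of $i$. The empty walk ends at $x$, and the one-letter sequence red leads to $z_\rho$. For longer sequences, go to some $y_j$ as the first color requires, then to $c$, and then alternate between $z_\rho$ and $c$. None of $x$, $c$, $z_\rho$ is a blue neighbor of $x$.

This proves the claim. Consequently, in either graph, $\mathit{eq}(E,r)$ holds at $v$ if and only if $r$ is a word of $E$ and no other word of $E$ corresponds to a color sequence from the side of $v$. This condition does not depend on the graph. ∎

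### 3.4 Models

Say that a set $S\subseteq N$ *exposes* an index $i$ if $x_i\in S$ and $S$ contains at most $m$ of the nodes $x_j$, or if $y_i\in S$ and $S$ contains at most $m$ of the nodes $y_j$.

The members of a chain of sets together expose at most $2m$ indices. Indeed, among the members containing at most $m$ nodes $x_j$, those nodes form nested sets, whose union has size at most $m$. The same applies to the $y_j$.

**Lemma 3.9.** *Let $J,K$ be assignments. Suppose that none of the sets $[\![\psi]\!]^{G_D}_{J,K}$ and $[\![\psi]\!]^{G_D}_{K,J}$, for $\psi\in\Phi$, exposes $i$. Then all these sets are unchanged when $D$ is replaced by $D\triangle\{i\}$.*

*Proof.* We use induction on $\psi$, for both orders of $J$ and $K$ simultaneously. Tests and closure constraints are covered by Lemma 3.8. The other atomic cases and the boolean cases are immediate.

Let $\psi$ be ${\geq_n}E.\psi'$, and let $S$ be the common value of $\psi'$ on the two graphs. Suppose that $E^{H^+}(v)\cap S$ and $E^{H^-}(v)\cap S$ differ. By Lemma 3.7 their difference contains $x_i$ or $y_i$; we treat $x_i$, the other case being the same. Then $E^{H^-}(v)$ contains all the other $x_j$. Since $S$ does not expose $i$, it contains at least $m$ of them. Both intersections thus have at least $m\ge n$ elements, and $\psi$ holds at $v$ in both graphs. ∎

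The next lemma is the main step. A stable model may need many stages, but these stages form chains, so their number does not matter.

**Lemma 3.10.** *Let $(L,U)$ be a model of any kind on $G_D$, for one of the given schemas. For all but fewer than $k$ indices $i$, the pair $(L,U)$ is also a model of that kind on $G_{D\triangle\{i\}}$, and every inclusion has the same value at every node on the two graphs.*

*Proof.* For supported and partial supported models, discard the at most $4m\,\sharp\Phi$ indices exposed by the sets $[\![\psi]\!]^{G_D}_{L,U}$ and $[\![\psi]\!]^{G_D}_{U,L}$. Then apply Lemma 3.9.

For stable and partial stable models, let $L_t$ be the stages of $\Gamma_{G_D}(U)$ and $U_t$ the stages of $\Gamma_{G_D}(L)$. Put $L_\omega=L$ and $U_\omega=U$. For each $\psi\in\Phi$, as $t\le\omega$ varies, each of the four families

$$[\![\psi]\!]^{G_D}_{L_t,U},\qquad[\![\psi]\!]^{G_D}_{U,L_t},\qquad[\![\psi]\!]^{G_D}_{U_t,L},\qquad[\![\psi]\!]^{G_D}_{L,U_t}$$

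is a chain. Together these chains expose at most $8m\,\sharp\Phi<k$ indices.

Let $i$ be any other index. By Lemma 3.9, the operators of $G_D$ and $G_{D\triangle\{i\}}$ agree on all pairs $(L_t,U)$ and $(U_t,L)$. By induction on $t$, both iterations have the same stages on the two graphs, and hence the same limits. The case $t=\omega$ gives the claim about inclusions.

For the deterministic kinds we adapt the argument of [BJV24] for stratified programs. Call a set *uniform* if it contains all or none of the $x_j$, all or none of the $y_j$, and all or none of the $z_\rho$. Call an assignment uniform if all its values are.

The automorphisms of $G_\emptyset$ from Section 3.1 fix uniform assignments and act transitively on each of these three families of nodes. So for uniform $J,K$, all sets $[\![\psi]\!]^{G_\emptyset}_{J,K}$ are uniform. Since $k^2>m$, uniform sets expose no index. Applying Lemma 3.9 repeatedly, we find that $[\![\psi]\!]^{G_D}_{J,K}$ is uniform and independent of $D$.

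Each deterministic model is built from the empty and full assignments by applying the operator, possibly one stratum at a time, and taking unions and intersections. All assignments arising in this process are therefore uniform and independent of $D$. So are the resulting model and the values of the inclusions. ∎

*Proof of Proposition 3.5.* Let $D_1$ be the first column of $I$, and let $D_0=D_1-\{(1,1)\}$. Put $G=G_{D_1}$ and $G'=G_{D_0}$. By Lemma 3.6, $G\notin R_X$ and $G'\in R_X$.

Given a model on $G$, Lemma 3.10 applies to at least one of the $k$ indices $i\in D_1$. The model thus transfers to $G_{D_1-\{i\}}$, which is isomorphic to $G'$ by a permutation of rows.

Given a model on $G'$, the lemma applies to at least one of the $k$ indices $i$ in the first row. The model transfers to $G_{D_0\cup\{i\}}$, which is isomorphic to $G$ by a permutation inside the first row. This proves (1).

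The transfer from $G'$ to $G$ moves only nodes $x_i,y_i$ with $i$ in the first row. For every other node $v$, statement (2) therefore holds with $v'=v$. Permutations of whole rows are automorphisms of $G$, and they take each remaining node out of the first row. This proves (2) for those nodes too. ∎

### 3.5 Closure

Here the argument of [BJV24] applies directly. Given finitely many schemas without closure constraints, choose a property name $r\ne p$ that none of them mentions. The graph $\{(c,p,c)\}$ belongs to $R_{\mathit{closed}}$, and $\{(c,p,c),(c,r,c)\}$ does not.

Every shape in the schemas evaluates identically on these two graphs, under all assignments. The graphs thus have the same operator, the same models, and the same values of inclusions. This completes the proof of Theorem 3.3. ∎

## 4. Do targets still suffice?

Actual SHACL permits only *targets* on the left of an inclusion. These include $\{c\}$, $\exists p.\top$ and $\exists p^-.\top$, so the inclusions defining the classes $R_X$ already respect this restriction. By [BJV24, Theorem 4.1], the restriction costs nothing for closure-free nonrecursive or stratified schemas. Their argument extends as well.

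**Proposition 4.1.** *Under every standard semantics, a schema without closure constraints is equivalent to a target-based schema with the same program and no additional features.*

*Proof.* Call a node *active* if it is a constant of the schema, or is incident with an edge whose label occurs in the schema. The operator acts independently on the set of active nodes and on each of the infinitely many inactive nodes. At an inactive node it acts as a fixed propositional program $\mathcal P_0$, independent of the graph. A model is thus an arbitrary combination of a model on the active nodes with one model of $\mathcal P_0$ for each inactive node.

Let $\mathcal T'$ consist of the inclusions $\tau\subseteq\neg\phi_1\lor\phi_2$. Here $\phi_1\subseteq\phi_2$ ranges over $\mathcal T$, and $\tau$ ranges over the targets $\{d\}$, $\exists r.\top$ and $\exists r^-.\top$ for constants $d$ and property names $r$ in the schema. So $\mathcal T'$ checks $\mathcal T$ on exactly the active nodes. We may replace $\mathcal T$ by $\mathcal T'$ under the following condition:

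- in brave mode, some model of $\mathcal P_0$ satisfies all inclusions;
- in cautious mode, every model of $\mathcal P_0$ does;
- in pointwise mode, each inclusion is satisfied in some model of $\mathcal P_0$.

If the condition fails, no graph conforms, except that graphs without models may conform vacuously in cautious mode. We can then replace $\mathcal T$ by $\{c\}\subseteq\neg\top$. ∎

## 5. When tests can be simulated

Both results of this section use a shape name $o$ to mark the node being tested. Naming a node by a singleton set is a standard device in modal logic. Guessed labels are used in related ways in [CRS18, OOŠ26].

Given finitely many tests, let $W$ be the Kleene star of the union of $\mathit{id}$ and all letters $r,r^-$ for property names $r$ in the tests. The sets $W^G(v)$ partition $N$. Put

$$\mathit{one}=o\land\neg{\geq_2}W.o,$$

and define

$$
\mathit{eq}(E_1,E_2)^o=\forall E_1.\exists E_2^-.o\ \land\ \forall E_2.\exists E_1^-.o,
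\qquad
\mathit{disj}(E_1,E_2)^o=\neg\exists E_1.\exists E_2^-.o.
$$

Under a two-valued assignment, $\mathit{one}$ holds at $v$ exactly when $v$ is the only $o$-node in $W^G(v)$. The paths involved stay within $W^G(v)$, so:

$$\text{wherever }\mathit{one}\text{ holds, each test }\theta\text{ agrees with }\theta^o.\tag{$\dagger$}$$

### 5.1 The original queries

The separating classes $Q_X$ of [BJV24] are defined by the following inclusions:

- $\exists p.\top\subseteq\theta_X$, for $X=\mathit{eq}$;
- $\exists p.\top\subseteq\neg\theta_X$, for $X=\mathit{disj}$;
- $\exists p^-.\top\subseteq\neg\theta_X$, for the two full tests.

**Theorem 5.1.** *Let $X$ be one of the four test features.*

1. *If $X\notin\overline F$, then $Q_X$ is not definable in $\mathcal L(F)$ under any standard semantics with brave mode. This includes the well-founded semantics.*
2. *For supported or stable models, in cautious or pointwise mode, $Q_X$ is definable in $\mathcal L(\emptyset)$.*

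*Proof.* For (1), take a schema in $\mathcal L(F)$ and construct the graphs of Section 3.1. Let $D=\emptyset$ if $X=\mathit{eq}$, and $D=I$ otherwise.

Then $G_D\in Q_X$. Indeed, for $X=\mathit{eq}$ every link is accompanied by one of the other color. For $X=\mathit{disj}$ every node has a neighbor linked to it in both colors. For the full tests, $\theta_X$ fails at every lower node.

For every $i$, the node $x_i$ witnesses that $G_{D\triangle\{i\}}\notin Q_X$. But if $G_D$ conforms bravely, then so does some $G_{D\triangle\{i\}}$, by Lemma 3.10.

For (2), use the program $o\gets\neg o'$, $o'\gets\neg o$. In its supported models, and in its stable models, $o$ ranges over all subsets of $N$. Write the inclusion defining $Q_X$ as $\tau\subseteq\psi$, and let $\psi^o$ result from $\psi$ by replacing $\theta_X$ with $\theta_X^o$. By $(\dagger)$, the inclusion $\tau\subseteq\neg\mathit{one}\lor\psi^o$ defines $Q_X$ in cautious mode. Likewise, $\tau\subseteq\mathit{one}\land\psi^o$ defines it in pointwise mode. ∎

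So the queries of [BJV24] could not have served to prove Theorem 3.3.

### 5.2 The ultimate stable semantics

The standard semantics evaluate shapes by Kleene's three-valued rules. Approximation fixpoint theory, on which [BJ21] is based, also offers a most precise alternative [DMT04].

Put $O(M)=T_G(M,M)$. Call an assignment $K\le M$ *$M$-closed* if

$$\bigcap\{O(M'):K\le M'\le M\}\le K.$$

An assignment $M$ is an *ultimate stable model* if $O(M)=M$ and $M$ is the only $M$-closed assignment. Conformance is defined from these models in the same three modes as before.

**Theorem 5.2.** *Under the ultimate stable semantics, in each mode, every schema is equivalent to one without equality or disjointness tests and with no new closure constraints. The five features thus yield exactly two languages.*

*Proof.* We guess the extension of each test and verify the guess by saturation, a technique of Eiter and Gottlob [EG95]. Let $\theta_1,\dots,\theta_\ell$ be the tests in the schema. Take fresh shape names $t_j,t_j',o,f$, replace each $\theta_j$ by $t_j$, and add the rules

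$$
t_j\gets\neg t_j',\qquad t_j'\gets\neg t_j,\qquad f\gets\neg f\land\neg o,
$$

$$
o\gets\forall W.\Big(\neg\mathit{one}\lor\bigwedge_j(t_j\leftrightarrow\theta_j^o)\Big).
$$

Let $M$ be an ultimate stable model of the new program. Since $O(M)=M$, the sets $M(t_j)$ and $M(t'_j)$ are complementary. The rule for $f$ forces $M(f)=\emptyset$ and $M(o)=N$.

Suppose that $t_j$ disagrees with $\theta_j$ at some node $v$. Obtain $K$ from $M$ by removing $W^G(v)$ from $o$, and obtain $M'$ from $K$ by putting $v$ back. By $(\dagger)$, the set $O(M')(o)$ is disjoint from $W^G(v)$. Hence $O(M')\cap O(M)\le K$. So $K\ne M$ is $M$-closed, a contradiction.

Thus $M=M_1\cup A$, where $M_1$ assigns the old names and $A$ is the following fixed assignment. It gives $t_j$ the extension of $\theta_j$, gives $t_j'$ the complement, and has $A(o)=N$ and $A(f)=\emptyset$.

Now consider an arbitrary assignment of the form $M=M_1\cup A$. By $(\dagger)$, any assignment $M'$ that agrees with $A$ on the $t_j$ has $O(M')(o)=N$. It follows that

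$$O(M_1\cup A)=O_1(M_1)\cup A,\tag{$\ddagger$}$$

where $O_1$ is the operator of the old program.

Let $K$ be $M$-closed. For every $M'\le M$ we have $O(M')(t_j)\supseteq N-M(t_j')=A(t_j)$. So $K$ agrees with $A$ on each $t_j$, and symmetrically on each $t_j'$. Every $M'$ between $K$ and $M$ then has $O(M')(o)=N$, whence $K(o)=N$. Also $K(f)=\emptyset$. Therefore $K=K_1\cup A$ for some $K_1\le M_1$.

By $(\ddagger)$, an assignment $K_1\cup A$ is $M$-closed exactly when $K_1$ is $M_1$-closed for the old program. Likewise, $M$ is a fixpoint exactly when $M_1$ is. So $M_1\mapsto M_1\cup A$ is a bijection between the ultimate stable models of the two programs, and it preserves the values of all inclusions.

Finally, closure remains primitive, because the two graphs of Section 3.5 have the same operator $O$. ∎

## 6. Concluding remarks

The relative power of the SHACL features is the same under all standard semantics, and is given by Corollary 3.4. In particular, no encoding of disjointness tests of the sort sought in [CRS18] exists for these semantics. Theorem 5.2 shows that some assumption on the semantics is necessary.

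We have not treated semantics that select among partial stable models, such as regular or L-stable models, nor the ultimate well-founded semantics. Also, our separations for the restricted tests use one property name, whereas those for the full tests use two. We do not know whether one suffices there.
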